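\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\G}{\mathsf G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\hr}{\widehat\rho}
\newcommand{\hf}{\widehat\varphi}
\newcommand{\la}{\langle}
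\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Stationary phase for exponential motives]{An explicit stationary phase formula for exponential motives in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the explicit formula for the local Fourier--Laplace transform from formal connections in one variable to exponential motives, including motivic spectra, on an affine space of any dimension. The formula is a functorial isomorphism. It holds generically along any divisor and for any exponent, with no nondegeneracy assumption on the Hessian.
\end{abstract}
\maketitle

\section*{Introduction}
Throughout, $k$ is a field of characteristic zero and a variety is a quasi-projective $k$-scheme. We write $t$ and $\tau$ for the coordinates on two dual affine spaces of dimension~$n$, and $F$ for the Fourier transformation with kernel $e^{-\la t,\tau\ra}$.

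Suppose first that $n=1$ and $k=\mathbb C$, and let $M$ be a holonomic $\cD$-module on the line. Its irregular formal structure at the origin is recorded by the regular parts of the connections $\cE^{-\varphi}\otimes\rho^+M$, where $\rho=u^p$ and $\varphi=a_0u^{-q}+\cdots$ has a pole of order $q\geq1$. Put $\hr=\varphi'/\rho'$ and $\hf=\varphi-\rho\hr$. Sabbah's theorem \cite[Th.~5.1]{Sab08} says that the regular part of $\cE^{-\hf}\otimes\hr^+FM$ is that of $\cE^{-\varphi}\otimes\rho^+M$, tensored with the rank-one connection $L_q$ of monodromy $(-1)^q$. The formula goes back to Laumon and Malgrange \cite[\S2.6.3]{Lau}; other proofs are in \cite{Fang,GS}.

When $M$ comes from geometry, these regular parts carry rational structures, Hodge and weight filtrations, and Galois actions. We show that the formula already holds for the motives from which such structures come. For every exponential motive $M$ on the line there is a functorial isomorphism
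\[
\Sp(e^{-\hf}\hr^*FM)\simeq\G_Q\Sp(e^{-\varphi}\rho^*M),\qquad Q=\tfrac12q(p+q)a_0\,s^{-q}w^2.
\]
Here $\Sp$ is specialization to the punctured tangent line at $u=0$, with coordinate~$s$, and $\G_Q$ is the twist by the Gauss motive $\int e^Q\,dw$, which replaces $L_q$.

This is the simplest case of our main result, Theorem~\ref{th:divisor}. There $n$ is arbitrary, and so are the divisor and the exponent $\hf$. If the Hessian of $\hf$ has a pole in exactly $r$ directions, these contribute a Gauss motive. The other $n-r$ directions contribute an integral over an explicit affine subspace through the stationary point. For $n=1$ and $r=0$, this integral is the source of the vanishing cycles in the classical formula. The theorem follows from a statement for arbitrary families (Theorem~\ref{th:family}), which also gives the formula at higher Stokes levels.

Neither a Turrittin--Levelt decomposition nor a count of ranks is available to prove an isomorphism of motives. We use two other facts. The Fourier transformation commutes with nearby cycles in a parameter (\S\ref{sec:prelim}). Moreover, the poles of the Hessian of a function control those of all its higher derivatives (Lemma~\ref{lem:taylor}), once they are measured in a lattice of the kind introduced in \S\ref{sec:lattices}. The formula is proved in \S\ref{sec:family} and applied to divisors in \S\ref{sec:local}. The example of \S\ref{subsec:example} shows that the condition on the lattice cannot be omitted.

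\begin{remark*}
The $\ell$-adic formula in one variable and in positive characteristic is due to Fu \cite{Fu} and Abbes--Saito \cite{AS}. Blowing up the stationary point until the phase becomes quadratic is an idea of \cite{Sab08,AS}, and the Gauss factor with its quadratic character appears in \cite{AS}. Topological versions in one variable are given in \cite{DK,Moc}. On the Hodge side, \cite[Th.~A.1]{Sab10} treats transforms of regular twistor $\cD$-modules on the line, and \cite{SY,QZ} compute irregular Hodge numbers of transforms of ordinary Hodge modules on the line. In higher dimension, exponential factors and their multiplicities are computed in \cite{IT,Tak} for regular and for exponentially twisted regular $\cD$-modules; see \cite{KT} for monodromies. We do not know of an earlier motivic version of the formula. Our stable lattices imitate H\"ormander's slowly varying metrics \cite{Hor}, and Lemma~\ref{lem:taylor} is a quantitative form of the classical linearity of the fibres of a Gauss map.
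\end{remark*}

\section{Preliminaries}\label{sec:prelim}

\subsection{Operations on exponential motives}
We fix a stable homotopy $2$-functor $X\mapsto\cC(X)$ on varieties \cite[1.4.1, 1.4.2]{Ayo}. Examples are the stable motivic homotopy categories $\mathrm{SH}(X)$, the triangulated categories of \'etale motives, and the derived categories of $\ell$-adic sheaves or, if $k=\mathbb C$, of constructible sheaves or mixed Hodge modules. The $\cC(X)$ are triangulated categories with functors $f^*,f_*,f_!$, and:
\begin{enumerate}
\item[(E1)] $f^*$ and $f_!$ are compatible with composition and satisfy base change.
\end{enumerate}
Furthermore, $f_!=f_*$ for projective $f$, and complementary open and closed immersions give triangles $j_!j^*\to\mathrm{Id}\to i_*i^*$. For $\pr:X\times\A^1\to X$, the functor $\pr^*$ is fully faithful, and $\pr_!\pr^*$ is an equivalence, written $(-1)[-2]$.

The category $E(X)$ of \emph{exponential motives} is the Verdier quotient of $\cC(X\times\A^1)$ by $\pr^*\cC(X)$; compare \cite{KS,GPL}. We call $x$ the extra coordinate. The functors $f^*$ and $f_!$ pass to $E$ and still satisfy (E1). For $g\in\cO(X)$, let $e^g$ be the direct image by $x\mapsto x+g$. Then:
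\begin{enumerate}
\item[(E2)] $e^0=\mathrm{Id}$, \ $e^ge^{g'}\simeq e^{g+g'}$, \ $f^*e^g\simeq e^{g\circ f}f^*$, \ and $f_!e^{g\circ f}\simeq e^gf_!$.
\end{enumerate}
Over any base variety, the Fourier transformation is $FM=\pr_{\tau,!}e^{-\la t,\tau\ra}\pr_t^*M$; we insert no shift. For $Q=\sum_{i=1}^rc_iw_i^2$ with $c_i\in\cO(X)^\times$, the \emph{Gauss twist} of $M\in E(X)$ is
\[
\G_QM=\pr_!e^Q\pr^*M,\qquad \pr:X\times\A^r_w\to X.
\]

Let $a\in\cO(X)$ and let $i$ be the inclusion of $\{a=0\}$. For $\pr:X\times\A^1_w\to X$,
\begin{equation}\label{eq:orth}
\pr_!e^{aw}\pr^*M\simeq i_*i^*M(-1)[-2].
\end{equation}
Indeed, where $a$ is invertible we may take $x$ and $x+aw$ as coordinates. Base change then shows that the left-hand side is constant along the extra line, hence zero in $E$. The localization triangle gives \eqref{eq:orth}. Since $cw^2-cw'^2$ is a product of two coordinates, we get $\G_Q\G_{-Q}\simeq(-r)[-2r]$. In particular $\G_Q$ is an equivalence.

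\subsection{Nearby cycles}
For a variety $X$ with a function $\ep$, put $X_0=\{\ep=0\}$ and $X^\circ=X\smallsetminus X_0$. We fix a specialization system \cite[3.1.1]{Ayo}. This is a family of triangulated functors $\psi:\cC(X^\circ)\to\cC(X_0)$ commuting with smooth inverse images and projective direct images, for morphisms compatible with $\ep$. The main example is Ayoub's nearby motive \cite[\S3.5]{Ayo}. The usual nearby cycle functors and $i^*j_*$ are other examples. The functor $\psi$ passes to $E$, and:
\begin{enumerate}
\item[(E3)] $\psi$ commutes with smooth inverse images, and $\psi e^g\simeq e^{g|X_0}\psi$ whenever $g$ is regular on $X$.
\end{enumerate}

\begin{proposition}\label{prop:Fpsi}
Let $Y$ be a variety with a function $\ep$. For $\cN\in E(Y^\circ\times\A^n)$ there is a functorial isomorphism $\psi F\cN\simeq F\psi\cN$.
\end{proposition}

\begin{proof}
We express $F$ as a Radon transformation, in the spirit of \cite{Bry}. Let $j:\A^n_t\times\A^1_x\to\PP^{n+1}$ be the inclusion, with homogeneous coordinates $(t_0:t:x)$. Define $I\subset\PP^{n+1}\times\A^n_\tau\times\A^1_{x'}$ by $x=x't_0+\la t,\tau\ra$. The projection $\alpha:I\to\PP^{n+1}$ is smooth, being an affine space bundle over the complement of $(0:0:1)$. The other projection $\beta$ is projective. Working relatively over $Y$, the functor $R=\beta_*\alpha^*$ therefore commutes with $\psi$. By base change, $F=Rj_!$.

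On $t_0=0$ the equation of $I$ does not involve $x'$. So $R$ sends objects supported on $t_0=0$ to zero in $E$. Hence $Rj_!j^*N\to RN$ is invertible in $E$ for every $N$, and
\[
\psi F\cN\simeq R\psi j_!\cN\simeq Rj_!j^*\psi j_!\cN\simeq Rj_!\psi\cN=F\psi\cN.\qedhere
\]
\end{proof}

\begin{remark}[Holonomic modules]\label{rem:Dmod}
The proofs of Theorems \ref{th:family} and \ref{th:divisor} use only (E1)--(E3) and Proposition~\ref{prop:Fpsi}, with $\ep$ smooth. These properties also hold for complexes of arbitrary algebraic holonomic $\cD$-modules over $\mathbb C$, with $e^g=\cE^g\otimes-$ and $\psi$ the moderate nearby cycles. For the last one, $F$ is induced, up to a shift, by an automorphism of the ring of differential operators which fixes $\cD_Y$ and preserves the $V$-filtration along $\ep=0$. Both theorems thus hold in that setting too.
\end{remark}

\section{Stable lattices}\label{sec:lattices}

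Let $B$ be an affine variety with a smooth function $\ep:B\to\A^1$. Let $Y$ be an affine variety, smooth over $B$, and put $\cO=\cO(Y)$. We fix an \'etale $B$-morphism
\[
\hr:Y^\circ\to B^\circ\times\A^n_\tau,
\]
with no condition along $Y_0$. Vector fields are always relative to $B$, so they kill $\ep$. Through $d\hr$, we identify vector fields on $Y^\circ$ with elements of $\cO[1/\ep]^n$, and $\nabla$ denotes componentwise differentiation. If $A$ is a $d$-linear form on vector fields, then
\begin{equation}\label{eq:nabla}
(\nabla A)(\xi,\xi_1,\dots,\xi_d)=\xi\big(A(\xi_1,\dots,\xi_d)\big)-\sum_lA(\xi_1,\dots,\nabla_\xi\xi_l,\dots,\xi_d).
\end{equation}
For a function $f$, the form $\nabla^df$ is the $d$th differential of $f$ with respect to $\tau$. It is symmetric.

\begin{definition}
A \emph{stable lattice} is a free $\cO$-module $L$ of vector fields which are regular on $Y$, such that $L[1/\ep]=\cO[1/\ep]^n$ and $\nabla_\xi\xi'\in L$ for all $\xi,\xi'\in L$.
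\end{definition}

Stable lattices always exist: take $\ep^d\cO^n$ with $d$ large. If $\hr$ extends to an \'etale map on $Y$, the module of all vector fields on $Y$ is stable. By \eqref{eq:nabla}, if $A$ takes values in $\cO$ on a stable lattice, then so does $\nabla A$.

By a \emph{neighbourhood of the zero section} we mean an \'etale map $Z\to Y\times\A^n_\omega$ which is an isomorphism above $\omega=0$. We write $y$ for its projection to $Y$. A function on $Z^\circ$ has an expansion in $\cO[[\omega]][1/\ep]$. \emph{If this expansion lies in $\cO[[\omega]]$, the function is regular near the zero section.} Indeed, write it as $\ep^{-d}g$ with $g$ regular. Then $g$ vanishes in the $\omega$-adic completion of $\cO_Z/\ep^d$, hence in $\cO_Z/\ep^d$ near $\omega=0$ by Krull's theorem.

\begin{lemma}\label{lem:lines}
Let $e_1,\dots,e_n$ be a basis of a stable lattice $L$, and let $e_1^*,\dots,e_n^*\in\cO[1/\ep]^n$ be the dual basis. There exist a neighbourhood $Y'$ of the zero section and a $B$-morphism $y':Y'\to Y$, equal to $y$ on $\omega=0$, such that
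\begin{equation}\label{eq:lines}
\hr(y')=\hr(y)+\sum_i\omega_ie_i(y),
\end{equation}
and such that the functions $\la e_j^*(y'),e_i(y)\ra$ are regular on $Y'$.
\end{lemma}

\begin{proof}
Put $\xi=\sum\omega_ie_i$ and $Tf=\sum_d\nabla^df(\xi,\dots,\xi)/d!$ for $f\in\cO[1/\ep]$. Then $T$ is a homomorphism of $\cO(B)$-algebras and $T\hr=\hr+\xi$. By stability, $T$ maps $\cO$ into $\cO[[\omega]]$. It is thus a formal solution $y'$ of \eqref{eq:lines}, which becomes a finite polynomial system after multiplication by a power of $\ep$.

By Artin approximation for the pair $(\cO[\omega],(\omega))$ \cite[Tag 0AH5]{Stacks}, a solution of a polynomial system in the completion is congruent modulo $(\omega)$ to a solution in the henselization. This gives $Y'$ and $y'$. Since $\hr$ is \'etale on $Y^\circ$, the expansion of $f(y')$ is necessarily $Tf$.

Finally, the linear form $\la e_j^*,\cdot\ra$ takes values in $\cO$ on $L$, hence so do its iterated derivatives. The expansion of $\la e_j^*(y'),e_i(y)\ra$ therefore lies in $\cO[[\omega]]$, and it remains to shrink $Y'$.
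\end{proof}

\section{Stationary phase in a family}\label{sec:family}

We keep the notation of \S\ref{sec:lattices} and fix any function $\hf\in\cO[1/\ep]$. Its Legendre transform and its normalized Hessian are
\begin{equation}\label{eq:legendre}
\rho=-\partial\hf/\partial\tau,\qquad\varphi=\hf+\la\rho,\hr\ra,\qquad h=-\tfrac12\nabla^2\hf.
\end{equation}
A basis $e_1,\dots,e_n$ of a stable lattice $L$ is \emph{adapted} if it is orthogonal for $h$ and if, for some $r\in\{0,\dots,n\}$,
\[
h(e_i,e_i)=c_i\ep^{-2m_i}\quad(i\leq r),\qquad h(e_i,e_i)\in\cO\quad(i>r),
\]
with $c_i\in\cO^\times$ and integers $m_i\geq1$. We put $m_i=0$ for $i>r$. Let $Q=\sum_{i\leq r}c_iw_i^2$, restricted to $Y_0$. Let $\pi:Y_0\times\A^{n-r}\to Y_0$ be the projection, and define
\[
\gamma:Y^\circ\times\A^{n-r}\to B^\circ\times\A^n_t,\qquad\gamma(y,v)=\rho(y)+\sum_{j>r}v_je_j^*(y).
\]

\begin{theorem}\label{th:family}
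Given an adapted basis of a stable lattice, there is an isomorphism in $E(Y_0)$, functorial in $\cM\in E(B^\circ\times\A^n)$,
\[
\psi\big(e^{-\hf}\hr^*F\cM\big)\simeq\G_Q\,\pi_!\,\psi\big(e^{-\hf-\la\gamma,\hr\ra}\gamma^*\cM\big).
\]
If $r=n$, the right-hand side is $\G_Q\,\psi(e^{-\varphi}\rho^*\cM)$.
\end{theorem}

\begin{remark}
A symmetric form over a discrete valuation ring containing $1/2$ can be diagonalized. So, after extracting a square root of $\ep$, every stable lattice has an adapted basis near each generic point of $Y_0$. This open set does not depend on $\cM$, which may have arbitrary singularities there.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:family}]
Let $Z$ be the inverse image of the neighbourhood $Y'$ of Lemma~\ref{lem:lines} under $\omega_i\mapsto\ep^{m_i}\omega_i$. It is again a neighbourhood of the zero section, and on $Z^\circ$ we have $\hr(y')=\hr(y)+\sum\ep^{m_i}\omega_ie_i(y)$. Consider on $Z^\circ$ the Taylor remainder
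\[
S=\hf(y')-\hf(y)+\la\rho(y),\hr(y')-\hr(y)\ra.
\]
Write $\omega'=(\omega_1,\dots,\omega_r)$. We prove in Lemma~\ref{lem:taylor} below that the expansion of $S$ satisfies
\begin{equation}\label{eq:S}
S\in\cO[[\omega]],\qquad S(\omega',0)\equiv-Q(\omega')\bmod\ep.
\end{equation}

\emph{First step: localization of the integral.}
Over $Y^\circ$, introduce affine coordinates $w$ and $\omega$ on the two affine spaces by
\[
t=\rho(y)+\sum_i\ep^{-m_i}w_ie_i^*(y),\qquad\tau=\hr(y)+\sum_i\ep^{m_i}\omega_ie_i(y).
\]
Then $\la w,\omega\ra=\la t-\rho(y),\tau-\hr(y)\ra$. Put
\[
\cN=e^{-\hf(y)-\la t,\hr(y)\ra}\,t^*\cM\in E(Y^\circ\times\A^n_w).
\]
By (E1) and (E2), its Fourier transform relative to $Y^\circ$ is
\[
F\cN\simeq e^{-\hf(y)+\la\rho(y),\tau-\hr(y)\ra}\,\tau^*F\cM.
\]
The inverse image of $F\cN$ on $Z^\circ$ is therefore $e^Sy'^*(e^{-\hf}\hr^*F\cM)$.

By \eqref{eq:S}, the function $S$ is regular near the zero section, and it vanishes on that section. The map $y':Z\to Y$ is smooth near the zero section, because it is a morphism of smooth $B$-schemes which restricts to the identity on it. We apply (E3) to $y'$, to $S$ and to the \'etale map $Z\to Y\times\A^n$, and then restrict to $\omega=0$. With Proposition~\ref{prop:Fpsi}, this gives
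\begin{equation}\label{eq:step1}
\psi(e^{-\hf}\hr^*F\cM)\simeq(\psi F\cN)_{|\omega=0}\simeq(F\psi\cN)_{|\omega=0}\simeq\pr_!\psi\cN,
\end{equation}
where $\pr:Y_0\times\A^n_w\to Y_0$.

\emph{Second step: computation of $\psi\cN$.}
Let $Z'\subset Z$ be defined by $\omega_{r+1}=\cdots=\omega_n=0$. It is \'etale over $Y\times\A^r$. As $m_i\geq1$ for $i\leq r$, the fibre $Z'_0$ lies above the zero section of $Y'$. Thus $Z'_0=Y_0\times\A^r$, and on it we have $y'=y$ and $\la e_j^*(y'),e_i(y)\ra=\delta_{ij}$.

A function on $Z'^\circ$ with expansion in $\cO[[\omega']]$ is regular on the whole of $Z'$. To see this, write it as $\ep^{-d}g$ with $g$ regular. If $d>0$, the restriction of $g$ to $Z'_0$ is a polynomial in $\omega'$ with zero expansion, so $d$ can be lowered. By \eqref{eq:S}, this applies to the restrictions of $S$ and of all the derivatives
\[
\partial S/\partial\omega_i=\ep^{m_i}\la\rho(y)-\rho(y'),e_i(y)\ra\qquad(1\leq i\leq n).
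\]

Put $W=Z'\times\A^{n-r}_v$ and $\lambda=(y',v):W\to Y\times\A^{n-r}$. Define $\kappa=(y,w):W^\circ\to Y^\circ\times\A^n$ by the equation $t(y,w)=\gamma(y',v)$. Explicitly,
\[
w_i=-\partial S/\partial\omega_i+\ep^{m_i}\sum_{j>r}v_j\la e_j^*(y'),e_i(y)\ra.
\]
So $\kappa$ extends to $W$. On $W_0=Y_0\times\A^r\times\A^{n-r}$ it is given by
\[
w_i=2c_i\omega_i\quad(i\leq r),\qquad w_j=v_j+g_j(y,\omega')\quad(j>r),
\]
where the $g_j$ are polynomials in $\omega'$. Hence $\kappa_0$ is an isomorphism onto $Y_0\times\A^n$, while $\lambda_0$ is the projection forgetting $\omega'$. All these varieties are smooth over $B$. By the fibrewise criterion, $\kappa$ is \'etale and $\lambda$ is smooth near $W_0$.

Let $\cP=e^{-\hf-\la\gamma,\hr\ra}\gamma^*\cM$. We have $\kappa^*\cN\simeq e^\Phi\lambda^*\cP$, with
\[
\Phi=\hf(y')-\hf(y)+\la t,\hr(y')-\hr(y)\ra=S+\sum_{i\leq r}w_i\omega_i.
\]
This function is regular on $W$, and its restriction to $W_0$ is $-Q(\omega')+2Q(\omega')=Q(\omega')$. By (E3),
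\[
\kappa_0^*\,\psi\cN\simeq e^{Q(\omega')}\lambda_0^*\,\psi\cP.
\]
Taking the direct image with compact support to $Y_0$ gives $\pr_!\psi\cN\simeq\G_Q\pi_!\psi\cP$. Together with \eqref{eq:step1}, this is the theorem. Every isomorphism used is functorial in $\cM$.
\end{proof}

\begin{lemma}\label{lem:taylor}
Let $e_1,\dots,e_n$ be an adapted basis of a stable lattice. If $d\geq2$ and $m_{i_1}\leq\cdots\leq m_{i_d}$, then
\begin{equation}\label{eq:bound}
\nabla^d\hf(e_{i_1},\dots,e_{i_d})\in\ep^{-2m_{i_{d-1}}}\cO.
\end{equation}
Consequently \eqref{eq:S} holds.
\end{lemma}

\begin{proof}
Write $H=\nabla^2\hf$ and $\nabla_{e_i}e_j=\sum_l\Gamma_{ij}^le_l$, with $\Gamma_{ij}^l\in\cO$. By orthogonality, $H(e_i,L)\subset\ep^{-2m_i}\cO$ for all $i$. This gives the case $d=2$. We claim that
\begin{equation}\label{eq:Gamma}
\Gamma_{ij}^l\in\ep^{2(m_l-m_j)}\cO\qquad\text{if }m_i\leq m_j<m_l.
\end{equation}
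Since $\nabla^3\hf$ is symmetric, \eqref{eq:nabla} gives two expressions for its value at $(e_i,e_j,e_l)$:
\begin{align*}
&e_l\big(H(e_i,e_j)\big)-H(\nabla_{e_l}e_i,e_j)-H(e_i,\nabla_{e_l}e_j)\\
&\qquad=e_i\big(H(e_j,e_l)\big)-H(e_j,\nabla_{e_i}e_l)-H(\nabla_{e_i}e_j,e_l).
\end{align*}
The first five terms lie in $\ep^{-2m_j}\cO$, hence so does the sixth. As $m_l>0$, we have $l\leq r$ and $H(\nabla_{e_i}e_j,e_l)=-2c_l\ep^{-2m_l}\Gamma_{ij}^l$. Since $c_l$ is a unit, \eqref{eq:Gamma} follows.

Call $m_i$ the weight of $e_i$. Then \eqref{eq:bound} bounds the order of the pole by twice the second largest weight among the arguments. To pass from $d$ to $d+1$, apply \eqref{eq:nabla} with $\xi=e_i$ an argument of smallest weight. Removing $e_i$ does not change the second largest weight, so the first term satisfies the bound. Each other term is obtained by replacing a remaining argument $e_j$ with $\Gamma_{ij}^le_l$. If $m_l\leq m_j$, the second largest weight does not increase. If $m_l>m_j$, it increases by at most $m_l-m_j$, and \eqref{eq:Gamma} compensates for this. This proves \eqref{eq:bound}.

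The expansion of $S$ is $\sum_{d\geq2}\nabla^d\hf(\xi,\dots,\xi)/d!$, with $\xi=\sum\ep^{m_i}\omega_ie_i$. By \eqref{eq:bound}, the coefficient of $\omega_{i_1}\cdots\omega_{i_d}$ lies in $\ep^{m_{i_1}+\cdots+m_{i_{d-2}}}\cO$. It is thus regular, and it is divisible by $\ep$ if $d\geq3$ and all the indices are at most $r$. The quadratic part of $S(\omega',0)$ is $-\sum_{i\leq r}c_i\omega_i^2$.
\end{proof}

\begin{example}[Microlocalization]
Let $V\subset\A^n$ be a smooth subvariety of dimension $r$. Let $Y_0$ be a small open subset of its conormal bundle on which $(t,\xi)\mapsto\xi$ is \'etale. Take $B=\A^1$, $Y=Y_0\times B$, $\hr=\ep^{-2}\xi$ and $\hf=-\ep^{-2}\la t,\xi\ra$, and let $L$ consist of all vector fields. Then $\rho=t$, and $h=\frac12\ep^{-2}\la dt,d\xi\ra$ has rank $r$. For $j>r$ we have $e_j^*=\ep^2\nu_j$, where the $\nu_j$ induce a basis of the normal bundle. So $\gamma$ extends to a map to the deformation to the normal bundle, with parameter $\ep^2$, which is smooth along $\ep=0$. The phase $-\hf-\la\gamma,\hr\ra=-\sum v_j\la\nu_j,\xi\ra$ is regular. For a constant family $M$, the right-hand side of Theorem~\ref{th:family} is therefore the Gauss twist of the microlocalization of $M$ along $V$, that is, of the Fourier transform of its specialization to the normal bundle.
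\end{example}

\section{Local Fourier transforms}\label{sec:local}

\subsection{The formula along a divisor}
Let $X$ be a smooth affine variety and let $D=\{u=0\}$ be a smooth irreducible divisor. Put
\[
Y=\{u=\ep^2s\}\subset X\times\mathbb G_{m,s}\times\A^1_\ep.
\]
This variety is smooth over $\A^1_\ep$, with $Y_0=D\times\Gm$ and $Y^\circ=(X\smallsetminus D)\times\mathbb G_{m,\ep}$. For $N\in E(X\smallsetminus D)$, define
\[
\Sp N=\psi(\pr^*N)\in E(D\times\Gm).
\]
The usual nearby cycles are unchanged when a root of $\ep$ is extracted, and for them $\Sp$ is Verdier's specialization \cite{Ver}. Its restriction to $s=1$ is then the object of nearby cycles along $u$, and its variation in $s$ records the monodromy.

Now assume that $\dim X=n$. Let $\hr:X\smallsetminus D\to\A^n$ be \'etale and let $\hf\in\cO(X\smallsetminus D)$. Every divisorial valuation of $k(\tau)$, together with a possibly ramified exponent along it, is represented by such data. Define $\rho$, $\varphi$ and $h$ by \eqref{eq:legendre}.

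Choose a free submodule $L\subset T_X(-\log D)$, equal to $T_X$ off $D$, with $\nabla_LL\subset L$. For $d$ large, the span of the $u^d\partial/\partial\tau_i$ is always such a module. If $n=1$, or if $D$ dominates the hyperplane at infinity, then $T_X(-\log D)$ is itself of this form, for some $d\in\mathbb Z$, near the generic point of $D$. In these two cases we take $L=T_X(-\log D)$.

After shrinking $X$ around the generic point of $D$, we can choose an $h$-orthogonal basis of $L$ such that
\[
h(e_i,e_i)=c_iu^{-q_i}\quad(i\leq r),\qquad h(e_i,e_i)\in\cO(X)\quad(i>r),
\]
with $c_i\in\cO(X)^\times$ and $q_i\geq1$. As before, put $\gamma=\rho+\sum_{j>r}v_je_j^*$ on $(X\smallsetminus D)\times\A^{n-r}$, and let $\pi$ be the projection forgetting $v$.

\begin{theorem}\label{th:divisor}
Put $Q=\sum_{i\leq r}c_is^{-q_i}w_i^2$. There is an isomorphism in $E(D\times\Gm)$, functorial in $M\in E(\A^n)$,
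\[
\Sp\big(e^{-\hf}\hr^*FM\big)\simeq\G_Q\,\pi_!\Sp\big(e^{-\hf-\la\gamma,\hr\ra}\gamma^*M\big),
\]
where the second specialization is along $D\times\A^{n-r}$. In particular, if $r=n$,
\begin{equation}\label{eq:gauss}
\Sp\big(e^{-\hf}\hr^*FM\big)\simeq\G_Q\Sp\big(e^{-\varphi}\rho^*M\big).
\end{equation}
\end{theorem}

\begin{proof}
A logarithmic vector field $\xi$ lifts to $Y$ by $\xi(\ep)=0$ and $\xi(s)=s\,\xi(u)/u$. Hence $L$ generates a stable lattice on $Y$ over $B=\A^1$. Since $h(e_i,e_i)=c_is^{-q_i}\ep^{-2q_i}$ for $i\leq r$, the chosen basis is adapted, with $m_i=q_i$. Apply Theorem~\ref{th:family} to the constant family $M$.
\end{proof}

\begin{example}[A divisor at finite distance]
Suppose that $\hr=(z,f(z)+u^{2p})$ in \'etale coordinates $(z_1,\dots,z_{n-1},u)$. The fields $u^p\partial_{z_i}$ and $u\partial_u$ span a module $L$ with $\nabla_LL\subset L$. If $\hf=a(z)u^{-q}+\cdots$ has a pole of order $q\geq1$, then on this basis the form $u^q\nabla^2\hf$ is congruent modulo $u$ to the block diagonal matrix with blocks $(qa/2p)f''$ and $q(q+2p)a$. So if $\det f''\neq0$, formula \eqref{eq:gauss} applies to every exponent with a pole along this hypersurface.
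\end{example}

\subsection{The case of one variable}
Let $X$ be a neighbourhood of the origin in the $u$-line. Here $L$ is spanned by $u\partial_u$, and $h(u\partial_u,u\partial_u)=\frac12u^2\rho'\hr'$. Theorem~\ref{th:divisor} gives the following statement.

\begin{corollary}\label{cor:one}
Let $\rho,\varphi\in k(u)$ with $\rho$ nonconstant, and put $\hr=\varphi'/\rho'$, $\hf=\varphi-\rho\hr$. Assume that $\frac12u^2\rho'\hr'=cu^{-q}+\cdots$ with $c\neq0$ and $q\geq1$. Then \eqref{eq:gauss} holds in $E(\Gm)$ for all $M\in E(\A^1)$, with $Q=cs^{-q}w^2$.\qed
\end{corollary}

The points $\rho(0)$ and $\hr(0)$ may be finite or infinite, so all the local Fourier transforms are covered at once. For $\rho=u^p$ and $\varphi=a_0u^{-q}+\cdots$ one finds $c=\frac12q(p+q)a_0$.

\begin{remarks}\mbox{}
\begin{enumerate}
\item For $\ell$-adic sheaves, Hodge modules or $\cD$-modules, let $K_g$ be the rank-one object attached to the square root of a unit $g$. The direct image of the constant object by $w\mapsto x=gw^2$ is the sum of a constant object and of $K_{x/g}$, extended by zero. By \eqref{eq:orth} the first summand does not contribute to the Gauss twist, so $\G_{gw^2}\simeq K_g\otimes\G_{w^2}$. The twist in Corollary~\ref{cor:one} is thus the product of $L_q=K_{s^q}$, of the quadratic character $K_c$, and of a fixed Gauss factor.

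\item For holonomic $\cD$-modules over $\mathbb C$ (Remark~\ref{rem:Dmod}), the last two factors amount to a shift, and $\Sp$ extracts the regular part of the formal connection at $u=0$. Read through the refined Turrittin--Levelt decomposition, Corollary~\ref{cor:one} is then \cite[Th.~5.1]{Sab08}. The ramification denoted there by $\hr_-$ is our $1/\hr$.

\item For a general $\cC$, the factorization in (1) fails. Take $k=\mathbb R$ and complexes of sheaves of $\mathbb Q$-vector spaces on the sets of real points. Compactly supported cohomology of the half-lines $x\geq-1$ and $x\leq1$ defines two functors on $E(\operatorname{Spec}\mathbb R)$. Let $\one$ be the constant sheaf on $x=0$. The two functors take the values $(\mathbb Q[-1],\mathbb Q)$ on $\G_{w^2}\one$, and $(\mathbb Q,\mathbb Q[-1])$ on $\G_{-w^2}\one$. For odd $q$, the fibres of $\G_Q\one$ at $s=\pm1$ therefore do not differ by a shifted line. This is why the formula is stated with $\G_Q$.
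\end{enumerate}
\end{remarks}

\subsection{Higher levels}
For a unit $\sigma$, let ${}^\sigma N$ be the direct image of an exponential motive $N$ by $x\mapsto\sigma x$. Given integers $a\geq0$ and $b\geq1$, replace $Y$ by $\{u=\ep^{2b}s\}$ and put
\[
\Sp^{a,b}N=\psi({}^\sigma\pr^*N),\qquad\sigma=\ep^{2a}.
\]
This functor sees the region $x=O(u^{-a/b})$. It thus keeps together the exponential factors whose differences have a pole of order at most $a/b$, whereas $\Sp=\Sp^{0,1}$ separates them.

\begin{corollary}
In Theorem~\ref{th:divisor}, assume that $r=n$ and $a/b<\min_iq_i$. Then \eqref{eq:gauss} holds with $\Sp^{a,b}$ in place of $\Sp$, and with the same $Q$.
\end{corollary}

\begin{proof}
We have ${}^\sigma(e^gN)\simeq e^{\sigma g}\,{}^\sigma N$, hence ${}^\sigma(\hr^*FM)\simeq(\sigma\hr)^*F({}^\sigma M)$. Apply Theorem~\ref{th:family} to the family ${}^\sigma M$ and the pair $(\sigma\hr,\sigma\hf)$. This does not change $\nabla$ or $\rho$, and it multiplies $\varphi$ and $h$ by $\sigma$. The same vector fields form an adapted basis, with $m_i=bq_i-a\geq1$.
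\end{proof}

\subsection{An example computed directly}\label{subsec:example}
One might hope that the formula for $r=n$ holds as soon as $h$ has a pole in every direction of the tangent lattice of $Y$, whether or not that lattice is stable. This is false.

We work with constructible sheaves over $\mathbb C$ and the usual nearby cycles. Take $B=\A^1$ and $Y=B\times\A^2$. Put $\alpha=\ep^{-2m}$ and $\beta=\ep^{-4l}$ with $l,m\geq1$, and
\[
\hr=(y_1,\;y_2+\beta y_1^2),\qquad\hf=\alpha\big(y_1y_2+\tfrac13\beta y_1^3\big).
\]
Then $\rho=-\alpha(y_2-\beta y_1^2,\;y_1)$ and $h=-\alpha\,dy_1dy_2$. On the tangent lattice, $h$ is $\ep^{-2m}$ times a hyperbolic form, whose Gauss twist is $(-1)[-2]$. That lattice is not stable, because $\nabla_{\partial_{y_1}}\partial_{y_1}=2\beta\partial_{y_2}$. The lattice spanned by $\ep^{2l}\partial_{y_1}$ and $\partial_{y_2}$ is stable, and for it $r=2$ exactly when $l<m$.

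Let $\cM=e^f\one$, where $f=t_1\zeta-\frac23\alpha\beta\zeta^3-\beta\zeta^2$ and $\zeta=-(t_2+1)/\alpha$. By \eqref{eq:orth}, integration in $t_1$ imposes $\zeta=\tau_1$, which computes $F\cM$. On the other hand, $\zeta\circ\rho=y_1-1/\alpha$. Substituting, we obtain
\[
e^{-\hf}\hr^*F\cM\simeq e^{y_2}\one(-1)[-2],\qquad e^{-\varphi}\rho^*\cM\simeq e^{y_2-\ep^{4(m-l)}/3}\,\one.
\]
If $l<m$, the nearby cycles agree up to $(-1)[-2]$, as Theorem~\ref{th:family} predicts. If $l=m$, they are supported on different graphs and are not isomorphic. If $l>m$, those of the second object vanish and those of the first do not. In this family, the stable lattice thus gives the exact range of validity of the formula with no residual integral. For a general divisor we have not determined which stable lattices give the largest~$r$.

\end{document}
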